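\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{eg}[lma]{Example}
\newtheorem{nota}[lma]{Notation}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dm}{\mathsf{d}}
\newcommand{\rg}{\mathsf{r}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
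\newcommand{\Iso}{\operatorname{Iso}}

\title[Homomorphisms of $L^p$-groupoid algebras]{Contractive homomorphisms and non-isometric isomorphisms of $L^p$-groupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\in[1,\infty)\setminus\{2\}$. We show that every contractive homomorphism between reduced $L^p$-operator algebras of twisted Hausdorff \'etale groupoids comes from a diagram of groupoids. The groupoids need not be effective, and the map need not be unital or respect the conditional expectations. Unital maps are induced by actors. If the domain groupoid is effective, injectivity on the diagonal already makes the map isometric. Moreover, every twisted Hausdorff \'etale groupoid is determined by its algebra up to isometric isomorphism.

We also prove rigidity for isomorphisms of arbitrary norm. For second countable minimal effective groupoids, under a condition on isotropy that is not needed when $p=1$, isomorphism of the Banach algebras forces Morita equivalence of the groupoids. In particular, $\Oo_2^p\otimes_p\Oo_2^p$ and $\Oo_2^p$ are not isomorphic as Banach algebras.
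\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of a group is visible in its convolution algebra depends on the norm. Wendel \cite{Wen} showed that a locally compact group can be recovered from its $L^1$-algebra, and Greenleaf \cite{Gre} went on to describe the contractive homomorphisms between such algebras. Group C*-algebras are far less rigid. For $p\neq2$, the reduced $L^p$-operator algebras side with $L^1$: Gardella and Thiel \cite{GT} proved that they also determine the group.

It is natural to ask for the same results for \'etale groupoids, whose $L^p$-operator algebras \cite{GL} include crossed products and Phillips' $L^p$-Cuntz algebras \cite{Phi}. Isometric isomorphisms were shown to determine the groupoid in the topologically principal case by Choi, Gardella and Thiel \cite{CGT}, with twists by Hetland and Ortega \cite{HO}, and in the ample case by Gardella, Palmstr{\o}m and Thiel \cite{GPT}. See also \cite{GR} for $\ell^1$-crossed products.

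Our starting point is the work of Gardella and Gundelach \cite{GG} on embeddings. Let $(\G,\Sigma)$ and $(\Hh,\Omega)$ be twisted Hausdorff \'etale groupoids with unit spaces $X$ and $Y$, and let $\ph\colon F^p_\lambda(\G,\Sigma)\to F^p_\lambda(\Hh,\Omega)$ be a contractive homomorphism. Their main theorem assumes that $p\in(1,\infty)\setminus\{2\}$, that both groupoids are effective, that $X$ and $Y$ are compact, and that $\ph$ is unital and intertwines the canonical conditional expectations. It says that if $\ph$ is injective on $C(X)$, then $\ph$ is isometric and comes from a diagram $\Sigma\leftarrow\Lambda\rightarrow\Omega$ of twists. They also treat $p=1$ for a class of ample effective groupoids, and they show that the condition on expectations is automatic when $\G$ is principal or the anchor map is open. In general it is not automatic, even for isometric endomorphisms of $\Oo_2^p$ (Example~\ref{eg:expectation}).

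Our first result gives such a diagram without any of these hypotheses. The diagrams that appear, which we call \emph{links}, may have a kernel, and this kernel carries a \emph{weight}; see Definition~\ref{df:link}.

\begin{thmintro}\label{thmA} (See Theorem~\ref{thm:link}.)
Let $p,q\in[1,\infty)$ with $q\neq2$, and let $\ph\colon F^p_\lambda(\G,\Sigma)\to F^q_\lambda(\Hh,\Omega)$ be a contractive homomorphism. Then $\ph$ determines a link $\Lambda\subseteq\Sigma\times\Omega$ over an open set $U\subseteq Y$, and a weight $w\colon U\to(0,1]$, such that
\[
\ph(f)(\omega)=w(\rg(\omega))^{1/q}\,w(\dm(\omega))^{1-1/q}\sum_{\sigma\colon(\sigma,\omega)\in\Lambda}f(\sigma)
\]
for all $f\in C_c(\G,\Sigma)$ and $\omega\in\Omega|_U$. If $q>1$, then $\ph(f)$ vanishes outside $\Omega|_U$.
\end{thmintro}

For discrete groups, the weight is the normalized counting measure on a finite subgroup, as in Greenleaf's theorem. For unital maps, we have $U=Y$ and $w=1$, and the link is an actor in the sense of \cite{MZ,Tay}. This leads to the following strengthening of \cite[Theorem~A]{GG} and of its twisted version.

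\begin{thmintro}\label{thmB} (See Theorems~\ref{thm:actor} and~\ref{thm:isometric}.)
Let $p\in[1,\infty)\setminus\{2\}$, and let $\ph\colon F^p_\lambda(\G,\Sigma)\to F^p_\lambda(\Hh,\Omega)$ be a contractive homomorphism.
\begin{enumerate}
\item If $\ph$ is unital, then it is induced by a unique actor. The actor is free if and only if $\ph$ intertwines the conditional expectations.
\item Suppose that $\G$ is effective, or that $\ph$ is unital and intertwines the conditional expectations. Then $\ph$ is isometric if and only if it is injective on $C_0(X)$.
\end{enumerate}
Conversely, if $X$ and $Y$ are compact, then every actor with amenable stabilizers induces a unital contractive homomorphism. If $p=1$, then every actor does.
\end{thmintro}

As a consequence, the isometric isomorphism problem has a positive answer for all twisted Hausdorff \'etale groupoids. The Hausdorff assumption cannot be dropped (Example~\ref{eg:nonH}).

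\begin{corintro}\label{corC} (See Corollary~\ref{cor:iso}.)
For $p,q\in[1,\infty)\setminus\{2\}$, every isometric isomorphism $F^p_\lambda(\G,\Sigma)\to F^q_\lambda(\Hh,\Omega)$ is induced by an isomorphism of twists.
\end{corintro}

The remaining hypothesis is contractivity. Without it, the diagonal need not be preserved, and non-isomorphic minimal principal groupoids can have isomorphic algebras (Example~\ref{eg:sharp}). Nevertheless, the groupoid can often be recovered up to Morita equivalence.

\begin{thmintro}\label{thmD} (See Theorem~\ref{thm:bounded}.)
Let $p\in[1,\infty)\setminus\{2\}$, and let $\G$ and $\Hh$ be second countable, minimal and effective. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $p=1$;
\item one of the two groupoids is principal;
\item for some $n$, all isotropy groups of $\G$ and $\Hh$ embed into $\Z^n$.
\end{enumerate}
If $F^p_\lambda(\G)$ and $F^p_\lambda(\Hh)$ are isomorphic as Banach algebras, then $\G$ and $\Hh$ are Morita equivalent.
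\end{thmintro}

The following was proved for isometric isomorphisms in \cite{CGT}, and it follows from \cite{GG} for contractive ones.

\begin{corintro}\label{corE} (See Corollary~\ref{cor:cuntz}.)
For $p\in[1,\infty)\setminus\{2\}$, the algebras $\Oo_2^p\otimes_p\Oo_2^p$ and $\Oo_2^p$ are not isomorphic as Banach algebras.
\end{corintro}

Our proofs use neither cores nor normalizers. They rest on the fact that bounded representations of $C_0(X)$ on $\ell^q$ are purely atomic when $q\neq2$, so that individual arrows of $\G$ act as operators. The compactness phenomenon behind this appears, for general C*-algebras and $q>1$, in work of Boedihardjo \cite{Boe}. The closest precedents for Theorem~\ref{thmD} are the non-isometric rigidity theorems for $\ell^p$ uniform Roe algebras in \cite{BV,BBFKVW}. From that subject we borrow the idea, going back to \v{S}pakula and Willett \cite{SW}, of reading a map off the large matrix entries of an implementing operator. Our algebras usually contain no rank-one operators, and we obtain the necessary uniformity from Baire category arguments on the unit spaces.

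Three questions are left open. We do not determine which weighted links occur in Theorem~\ref{thmA}, beyond the converse in Theorem~\ref{thmB}. We do not know whether the isotropy conditions in Theorem~\ref{thmD} can be removed for $p>1$. Finally, we do not know whether there is a nonzero bounded homomorphism $\Oo_2^p\otimes_p\Oo_2^p\to\Oo_2^p$.

\section{Preliminaries}

In this section, we fix notation, mostly following \cite{GG}, and recall two classical facts about $\ell^q$-spaces.

\begin{nota}
Except in Example~\ref{eg:nonH}, all groupoids are locally compact and Hausdorff. Throughout, $(\G,\Sigma)$ and $(\Hh,\Omega)$ are twists over \'etale groupoids with unit spaces $X$ and $Y$. We write $\sigma_\bullet$ for the image of $\sigma\in\Sigma$ in $\G$, and $\widehat\gamma$ for any lift of $\gamma\in\G$. We set $\G x=\dm^{-1}(x)$ and $\G|_V=\dm^{-1}(V)\cap\rg^{-1}(V)$.

For an open bisection $S$ and $x\in\dm(S)$, let $Sx$ be the element of $S$ with domain $x$, and set $\alpha_S(x)=\rg(Sx)$. For $C\subseteq\G$ and $F\subseteq X$, set $C\cdot F=\rg(C\cap\dm^{-1}(F))$. The groupoid $\G$ is \emph{effective} if the isotropy bundle $\Iso(\G)$ has interior $X$, \emph{principal} if $\Iso(\G)=X$, and \emph{minimal} if all orbits are dense.
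\end{nota}

\begin{df}
Let $C_c(\G,\Sigma)$ be the convolution algebra of continuous compactly supported functions on $\Sigma$ with $f(\zeta\sigma)=\overline\zeta f(\sigma)$ for $\zeta\in\T$. Supports are regarded as subsets of $\G$. For an open bisection $S$, let $C_c(S)$ be the subspace of functions supported in $S$.

Let $\ell^p(\Sigma x)\cong\ell^p(\G x)$ be the space of $p$-summable equivariant functions on $\Sigma x$. Let $\delta_\sigma$ be the one that is supported on $\T\sigma$ and has value $1$ at $\sigma$. Then $\delta_{\zeta\sigma}=\zeta\delta_\sigma$ and $\delta_\sigma*\delta_\tau=\delta_{\sigma\tau}$. Left convolution defines a representation $\lambda_x$ on $\ell^p(\Sigma x)$, and $F^p_\lambda(\G,\Sigma)$ is the completion of $C_c(\G,\Sigma)$ in the norm $\sup_x\|\lambda_x(\cdot)\|$.
\end{df}

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item Each $a\in F^p_\lambda(\G,\Sigma)$ is identified with the $C_0$-function on $\Sigma$ whose restriction to $\Sigma x$ is $\lambda_x(a)\delta_x$. The conditional expectation $E_\G$ is restriction to $X$. On $C_c(S)$, the norm is the supremum norm.
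\item The function $x\mapsto\|\lambda_x(a)\delta_x\|$ is continuous. If $p=1$, its supremum is $\|a\|$.
\item Right translation $R_\sigma\xi=\xi*\delta_\sigma$ is an invertible isometry that intertwines $\lambda_{\rg(\sigma)}$ with $\lambda_{\dm(\sigma)}$.
\item If $\G$ is effective and $C\subseteq\G\setminus X$ is compact, then $\dm(C\cap\Iso(\G))$ is compact and nowhere dense.
\end{enumerate}

\begin{prop}\label{prop:blocks}
Let $q\in[1,\infty)\setminus\{2\}$, and let $e$ be a contractive projection on $\ell^q(I)$. Then the range of $e$ is the closed span of a family of disjointly supported unit vectors, whose unimodular multiples we call \emph{blocks}. Moreover:
\begin{enumerate}
\item If $u$ is a block and $u(t)>0$, then $e\delta_t=u(t)^{q-1}u$. If $q>1$ and all blocks vanish at $t$, then $e\delta_t=0$.
\item A surjective linear isometry between closed spans of blocks maps blocks to blocks.
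\end{enumerate}
\end{prop}

\begin{proof}
For the first assertion, see \cite{BL} or \cite[Theorem~2.a.4]{LT}. Part (2) is the Banach--Lamperti theorem \cite{Lam}. For (1), the functional taking $\xi$ to the coefficient of $u$ in $e\xi$ has norm one and takes the value $1$ at $u$. It therefore equals $|u|^{q-1}\overline{\operatorname{sgn}u}$ on the support of $u$, and it vanishes elsewhere if $q>1$. If $q=1$, the coefficient of $u$ in $e\delta_t$ is $1$, so $\|e\delta_t\|\leq1$ forces the other coefficients to vanish.
\end{proof}

\section{Atomic decompositions of representations}

In this section, we show that a bounded representation on $\ell^q$, for $q\neq2$, assigns an operator to each arrow of the twist. Contractivity plays no role here. We say that a net $(g_i)$ in $C_c(X)$ \emph{peaks at} $x$ if $0\leq g_i\leq1=g_i(x)$ and the supports shrink to $x$.

\begin{lma}\label{lma:atomic}
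Let $q\in[1,\infty)\setminus\{2\}$, and let $\pi\colon C_0(X)\to\B(\ell^q(I))$ be a homomorphism of norm at most $M$. Then there are pairwise orthogonal idempotents $P_x$, for $x\in X$, such that the strongly and unconditionally convergent series
\[
\pi(c)=\sum_{x\in X}c(x)P_x
\]
extends $\pi$ to a homomorphism on $\ell^\infty(X)$ of norm at most $M$. If a bounded net $(c_i)$ converges pointwise to $c$, then $\pi(c_i)\to\pi(c)$ strongly.
\end{lma}

\begin{proof}
Suppose first that $q<2$. By Grothendieck's theorem, every operator from $C_0(X)$ to $\ell^q(I)$ factors through a Hilbert space \cite[Chapters~2 and~3]{DJT}. By Pitt's theorem \cite[Proposition~2.c.3]{LT}, it is therefore compact.

Apply this to $f\mapsto\pi(f)\xi$ for each vector $\xi$, and pass to second adjoints. This extends $\pi$ to a map $C_0(X)^{**}\to\B(\ell^q(I))$ of norm at most $M$ that is weak*-to-strong continuous on bounded sets. The extension is multiplicative, by separate continuity of the products.

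Write $C_0(X)^{**}=\ell^\infty(X)\oplus\mathcal N$, where the commutative von Neumann algebra $\mathcal N$ has no atoms. Rademacher functions give a net $(v_i)$ of unitaries of $\mathcal N$ that tends weak* to zero. Then
\[
\|\pi(1_{\mathcal N})\xi\|=\|\pi(v_i^*)\pi(v_i)\xi\|\leq M\|\pi(v_i)\xi\|\to0,
\]
so $\pi$ vanishes on $\mathcal N$. The idempotents $P_x=\pi(1_{\{x\}})$ are as required.

If $q>2$, apply the first case to $f\mapsto\pi(f)^*$, and let $P_x$ be the adjoints of the resulting idempotents. The finite partial sums of $\sum c(x)P_x$ have norm at most $M\|c\|_\infty$. Since $\ell^q(I)$ contains no copy of $c_0$, the series converges strongly and unconditionally. Its sum is the adjoint of the corresponding sum on the dual space, and so it has the stated properties.

The last assertion follows from the estimate $\|\pi(c1_{X\setminus F})\xi\|\leq M\|c\|_\infty\|\pi(1_{X\setminus F})\xi\|$ for finite sets $F$.
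\end{proof}

\begin{prop}\label{prop:arrows}
Let $q\in[1,\infty)\setminus\{2\}$, and let $\pi\colon C_c(\G,\Sigma)\to\B(\ell^q(I))$ be a homomorphism such that $\|\pi(f)\|\leq M\|f\|_\infty$ whenever $f$ is supported in an open bisection. Then there are operators $T_\sigma$, for $\sigma\in\Sigma$, with the following properties.
\begin{enumerate}
\item We have $\|T_\sigma\|\leq M$, $T_{\zeta\sigma}=\zeta T_\sigma$, and $T_x=P_x$ for $x\in X$.
\item We have $T_\tau T_\sigma=T_{\tau\sigma}$ if $\dm(\tau)=\rg(\sigma)$, and $T_\tau T_\sigma=0$ otherwise.
\item We have $\pi(f)=\pi(1_X)\pi(f)\pi(1_X)$ and $\pi(f)P_x=\sum_{\gamma\in\G x}f(\widehat\gamma)T_{\widehat\gamma}$.
\item Each $T_\sigma$ is a strong limit of operators $\pi(f_i)$, for a net $(f_i)$ that depends only on $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(g_i)$ peak at $x$, so that $\pi(f*g_i)\to\pi(f)P_x$ strongly. If $f\in C_c(S)$ vanishes on $\Sigma x$, then $\|f*g_i\|_\infty\to0$, and hence $\pi(f)P_x=0$. By a partition of unity, $\pi(f)P_x$ depends only on $f|_{\Sigma x}$ for every $f\in C_c(\G,\Sigma)$.

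For $\sigma\in\Sigma x$, set $T_\sigma=\pi(f)P_x$, where $f|_{\Sigma x}=\delta_\sigma$. We may take $f$ supported in a bisection and of norm one. This gives (1), (4) and the second identity in (3). The first identity in (3) holds because $C_c(X)$ contains local units.

For every $f'$, we have $\pi(f')T_\sigma=\pi(f'*f)P_x$ and $(f'*f)|_{\Sigma x}=f'*\delta_\sigma$. Taking $f'\in C_c(X)$ shows that $P_{\rg(\sigma)}T_\sigma=T_\sigma$. Taking $f'|_{\Sigma\rg(\sigma)}=\delta_\tau$ then gives (2).
\end{proof}

\section{Links and contractive homomorphisms}

In this section, we prove Theorem~\ref{thmA}. We begin with the diagrams that appear in it.

\begin{df}\label{df:link}
A \emph{link} is a subgroupoid $\Lambda\subseteq\Sigma\times\Omega$, with the subspace topology, satisfying the following conditions.
\begin{enumerate}[label=(L\arabic*)]
\item Its unit space is $\{(\rho(y),y)\colon y\in U\}$ for an open set $U\subseteq Y$ and a continuous \emph{anchor map} $\rho\colon U\to X$. For $y\in U$ and $\zeta,\zeta'\in\T$, we have $(\zeta\rho(y),\zeta'y)\in\Lambda$ if and only if $\zeta=\zeta'$.
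\item The projection $\Lambda\to\Omega$ is a local homeomorphism.
\item For all $y\in U$ and $\sigma\in\Sigma\rho(y)$, there is $\omega\in\Omega y$ with $(\sigma,\omega)\in\Lambda$.
\end{enumerate}
The \emph{kernel} of $\Lambda$ and the \emph{stabilizer} of $y\in U$ are
\[
K=\{\omega_\bullet\colon(x,\omega)\in\Lambda\text{ for some }x\in X\}\quad\text{and}\quad N_y=\{\sigma_\bullet\colon(\sigma,y)\in\Lambda\}.
\]
A \emph{weight} is a continuous function $w\colon U\to(0,1]$ such that $\sum_{\eta\in Ky}w(\rg(\eta))=1$ for all $y\in U$.
\end{df}

Thus $\Lambda$ is a twist over the \'etale groupoid $\Lambda/\T$, and the two projections form a diagram $\Sigma\leftarrow\Lambda\to\Omega$ of twist homomorphisms.

\begin{df}
A homomorphism from $C_c(\G,\Sigma)$ to a Banach algebra is \emph{locally contractive} if it is contractive for the supremum norm on $C_c(S)$, for every open bisection $S$.
\end{df}

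By (F1), this includes the restriction of any contractive homomorphism defined on $F^p_\lambda(\G,\Sigma)$, for any $p\in[1,\infty)$. The following is the main result of this section.

\begin{thm}\label{thm:link}
Let $q\in[1,\infty)\setminus\{2\}$, and let $\ph\colon C_c(\G,\Sigma)\to F^q_\lambda(\Hh,\Omega)$ be a locally contractive homomorphism. Then there is a unique link $\Lambda$ with a weight $w$ such that, for all $f$, we have $\ph(f)(\omega)=0$ whenever $\rg(\omega)\notin U$, and
\begin{equation}\label{eq:formula}
\ph(f)(\omega)=w(\rg(\omega))^{1/q}\,w(\dm(\omega))^{1-1/q}\sum_{\sigma\colon(\sigma,\omega)\in\Lambda}f(\sigma)\qquad\text{for }\omega\in\Omega|_U.
\end{equation}
If $q>1$, then $\ph(f)$ vanishes outside $\Omega|_U$.
\end{thm}

\begin{proof}
For $y\in Y$, apply Proposition~\ref{prop:arrows} with $M=1$ to $\pi_y=\lambda_y\circ\ph$. By (F3) and part (4) of that proposition, the resulting operators commute with right translations, so we write $T_\sigma$ and $P_x$ in every fiber. Let $\mathcal E_y$ be the range of the contractive projection $e_y=\pi_y(1_X)$.

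\textbf{Claim:} \emph{Each block of $\mathcal E_y$ is fixed by exactly one $P_x$ and annihilated by the others. The operator $T_\sigma$ maps blocks fixed by $P_{\dm(\sigma)}$ to blocks.}

For $\zeta\in\T$, the operator $e_y+(\zeta-1)P_x$ is an invertible isometry of $\mathcal E_y$. Given a block $u$, the path $\zeta\mapsto u+(\zeta-1)P_xu$ therefore consists of blocks. Blocks that are not proportional are at distance $2^{1/q}$, so the path stays in $\T u$. Hence $P_xu\in\{0,u\}$. Since $\sum_xP_xu=u$, the first assertion follows. The second holds because $T_\sigma$ is an isometry from $P_{\dm(\sigma)}\mathcal E_y$ onto $P_{\rg(\sigma)}\mathcal E_y$, with inverse $T_{\sigma^{-1}}$. This proves the claim.

Let $U$ be the set of $y\in Y$ such that some block of $\mathcal E_y$ is nonzero at $y$. For $y\in U$, let $u_y$ be the block with $u_y(y)>0$, set $w(y)=u_y(y)^q$, and define $\rho(y)$ by $P_{\rho(y)}u_y=u_y$. Right translations preserve blocks. So a block of $\mathcal E_{\dm(\omega)}$ is positive at $\omega$ exactly when $\rg(\omega)\in U$ and the block equals $R_\omega u_{\rg(\omega)}$. Its value at $\omega$ is then $w(\rg(\omega))^{1/q}$. Set
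\[
\Lambda=\{(\sigma,\omega)\in\Sigma\times\Omega|_U\colon T_\sigma u_{\dm(\omega)}=R_\omega u_{\rg(\omega)}\}.
\]

If $(\sigma,\omega)\in\Lambda$, then $\dm(\sigma)=\rho(\dm(\omega))$ and $\rg(\sigma)=\rho(\rg(\omega))$. Applying $T_{\sigma^{-1}}R_{\omega^{-1}}$ to the defining identity shows that $\Lambda$ is closed under inverses. For composable $(\sigma,\omega),(\sigma',\omega')\in\Lambda$, we have
\[
T_{\sigma\sigma'}u_{\dm(\omega')}=R_{\omega'}T_\sigma u_{\dm(\omega)}=R_{\omega'}R_\omega u_{\rg(\omega)}=R_{\omega\omega'}u_{\rg(\omega)}.
\]
So $\Lambda$ is a subgroupoid, and the algebraic part of (L1) is clear. For $y\in U$, $\sigma\in\Sigma\rho(y)$ and $\omega\in\Omega y$, the claim shows that
\begin{equation}\label{eq:positive}
(\sigma,\omega)\in\Lambda\quad\Longleftrightarrow\quad(T_\sigma u_y)(\omega)>0.
\end{equation}
This gives (L3). Taking $\sigma=\rho(y)$ shows that $u_y$ has support $Ky$. Hence $\sum_{\eta\in Ky}w(\rg(\eta))=\|u_y\|^q=1$.

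Let $\omega\in\Omega y$. We have $\ph(f)(\omega)=(\pi_y(f)e_y\delta_y)(\omega)$, and $\pi_y(f)$ has range in $\mathcal E_y$. So this value is zero if $\rg(\omega)\notin U$. By Proposition~\ref{prop:blocks}, it is also zero if $q>1$ and $y\notin U$. For $y\in U$, the same proposition gives
\[
\ph(f)(\omega)=w(y)^{1-1/q}\sum_{\gamma\in\G\rho(y)}f(\widehat\gamma)\,(T_{\widehat\gamma}u_y)(\omega).
\]
In each nonzero term, choose the lift for which $(T_{\widehat\gamma}u_y)(\omega)>0$. Then \eqref{eq:formula} follows from \eqref{eq:positive}.

We turn to the topological conditions. For $g\in C_c(X)$, the continuous function $\ph(g)|_Y$ equals $w\cdot(g\circ\rho)$ on $U$ and vanishes elsewhere. So for open $V\subseteq X$, the set $\rho^{-1}(V)$ is the union of the open sets $\{y\colon\ph(g)(y)\neq0\}$ with $g\in C_c(V)$. Hence $U$ is open and $\rho$ is continuous. Locally $w=\ph(g)/(g\circ\rho)$, so $w$ is continuous.

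For (L2), let $f\in C_c(S)$ for an open bisection $S$. The sum in \eqref{eq:formula} then has at most one nonzero term. So the part of $\Lambda$ on which $f(\sigma)\neq0$ is the graph of a map $s$ defined on the open set $\{\omega\in\Omega|_U\colon\ph(f)(\omega)\neq0\}$. The element $s(\omega)$ lies over $S\rho(\dm(\omega))$, and $f(s(\omega))$ has the same argument as $\ph(f)(\omega)$. Hence $s$ is continuous. These graphs form an open cover of $\Lambda$, which proves (L2).

Finally, for any weighted link as in the statement, the functions $\ph(g)|_Y$ determine $U$, $\rho$ and $w$. Let $\omega\in\Omega|_U$ and $\sigma\in\Sigma\rho(\dm(\omega))$, and choose $f\in C_c(S)$ with $f(\sigma)=1$. By \eqref{eq:formula}, we have $(\sigma,\omega)\in\Lambda$ if and only if $\ph(f)(\omega)>0$. This proves uniqueness.
\end{proof}

\begin{rem}
If $q=1$, then $\ph(f)$ need not vanish outside $\Omega|_U$, as the contractive idempotent $\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$ on $\ell^1(\{1,2\})$ shows. The remaining values are determined by \eqref{eq:formula} and $\ph|_{C_c(X)}$, because $\ph(f)=\ph(f)*\ph(g)$ for a local unit $g$.
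\end{rem}

\section{Actors and isometric embeddings}

In this section, we deduce Theorem~\ref{thmB} and Corollary~\ref{corC}. We call a homomorphism $\ph$ into a Banach algebra $B$ \emph{nondegenerate} if the products $\ph(f)b$ span a dense subspace of $B$. Between unital algebras, this means that $\ph$ is unital.

\begin{df}
An \emph{actor} $\beta\colon\Sigma\curvearrowright\Omega$ consists of a continuous map $\rho\colon Y\to X$ and a continuous left action $\sigma\cdot\omega$, defined when $\dm(\sigma)=\rho(\rg(\omega))$. The action must commute with right multiplication and satisfy $(\zeta\sigma)\cdot\omega=\zeta(\sigma\cdot\omega)$. The actor is \emph{proper} if $\rho$ is proper. It is \emph{free} if all stabilizers $N_y=\{\sigma_\bullet\colon\sigma\cdot y=y\}$ are trivial. For a proper actor, set
\[
\ph_\beta(f)(\omega)=\sum_{\sigma\colon\sigma\cdot\dm(\omega)=\omega}f(\sigma).
\]
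\end{df}

The map $\ph_\beta$ is the usual homomorphism induced by an actor \cite{Tay}. If $f\in C_c(S)$, then $\ph_\beta(f)$ is continuous and compactly supported in the open bisection $S\cdot Y$, with $\ph_\beta(f)(\sigma\cdot y)=f(\sigma)$ for $\sigma$ over $S$. Moreover,
\begin{equation}\label{eq:actorrep}
\lambda_y(\ph_\beta(f))\delta_\omega=\sum_{\gamma\in\G\rho(\rg(\omega))}f(\widehat\gamma)\,\delta_{\widehat\gamma\cdot\omega}.
\end{equation}
So $\ph_\beta$ is a nondegenerate, locally contractive homomorphism. Part (2) of the next theorem is included for completeness; for untwisted correspondences, see \cite[Section~7]{CDW}.

\begin{thm}\label{thm:actor}
Let $q\in[1,\infty)\setminus\{2\}$.
\begin{enumerate}
\item The assignment $\beta\mapsto\ph_\beta$ is a bijection from the proper actors onto the nondegenerate, locally contractive homomorphisms $C_c(\G,\Sigma)\to F^q_\lambda(\Hh,\Omega)$.
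\item If $q=1$, or if all stabilizers are amenable, then $\ph_\beta$ extends to a contraction on $F^q_\lambda(\G,\Sigma)$.
\item We have $\ph_\beta\circ E_\G=E_\Hh\circ\ph_\beta$ if and only if $\beta$ is free.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The identity $\ph_\beta(f)(\sigma\cdot y)=f(\sigma)$ shows that $\ph_\beta$ determines $\beta$. Let $\ph$ be nondegenerate and locally contractive. In the proof of Theorem~\ref{thm:link} we then have $e_y=1$, so the blocks are point masses. Thus $U=Y$, $w=1$ and $K=Y$. The anchor map is proper, since $g\circ\rho=\ph(g)|_Y$ vanishes at infinity for $g\in C_c(X)$.

Because $K=Y$, the element $\omega$ in (L3) is unique, and we denote it by $\sigma\cdot y$. Since $\Lambda$ is a groupoid, the formula $\sigma\cdot\omega=(\sigma\cdot\rg(\omega))\omega$ defines an action with the required algebraic properties.

The map $\Lambda\to\Sigma\times_{\dm,\rho}Y$ sending $(\sigma,\omega)$ to $(\sigma,\dm(\omega))$ is a continuous bijective morphism of principal $\T$-bundles. Both base spaces are \'etale over $Y$, so it is a homeomorphism. Hence the action is continuous, and \eqref{eq:formula} says that $\ph=\ph_\beta$.

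(2) For $q=1$, this follows from \eqref{eq:actorrep} and (F2). In general, \eqref{eq:actorrep} exhibits $\lambda_y\circ\ph_\beta$ as an $\ell^q$-direct sum over the orbits of the action. By (F3), it suffices to treat the orbit of a unit $z$.

Set $x=\rho(z)$ and $N=\{\sigma\colon\sigma\cdot z=z\}\cong N_z$. Choose elements $\sigma_i\in\Sigma x$ representing the cosets in $\G x/N_z$. For a nonempty finite set $F\subseteq N$, define an isometry from the summand into $\ell^q(\Sigma x)$ by
\[
J_F\delta_{\sigma_i\cdot z}=|F|^{-1/q}\sum_{n\in F}\delta_{\sigma_in}.
\]
If $\sigma\sigma_i=\zeta\sigma_jn_0$ with $n_0\in N$, then $\delta_\sigma*J_F\delta_{\sigma_i\cdot z}$ and $J_F\delta_{\sigma\sigma_i\cdot z}$ are at distance $(|n_0F\triangle F|/|F|)^{1/q}$. So along a F{\o}lner net,
\[
\|\lambda_x(f)J_F\xi-J_F\lambda_z(\ph_\beta(f))\xi\|\to0
\]
for every finitely supported $\xi$ in the summand. Thus $\|\lambda_z(\ph_\beta(f))\xi\|\leq\|f\|\|\xi\|$.

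(3) If $\beta$ is free, then $\ph_\beta(f)(y)=f(\rho(y))$, as required. Otherwise, $\sigma\cdot y=y$ for some $\sigma$ with $\sigma_\bullet\notin X$. Choose an open bisection $S$ disjoint from $X$ and $f\in C_c(S)$ with $f(\sigma)=1$. Then $E_\G(f)=0$, while $\ph_\beta(f)(y)=1$.
\end{proof}

We continue with the characterization of embeddings. It does not require nondegeneracy.

\begin{thm}\label{thm:isometric}
Let $p\in[1,\infty)\setminus\{2\}$, and let $\ph\colon F^p_\lambda(\G,\Sigma)\to F^p_\lambda(\Hh,\Omega)$ be a contractive homomorphism with link $\Lambda$. Assume that $\G$ is effective, or that all stabilizers $N_y$ are trivial. Then the following are equivalent:
\begin{enumerate}
\item $\ph$ is isometric.
\item $\ph$ is injective on $C_0(X)$.
\item The anchor map $\rho$ has dense range.
\end{enumerate}
\end{thm}

\begin{proof}
We keep the notation from the proof of Theorem~\ref{thm:link}. That (1) implies (2) is clear. If $g\in C_c(X)$ vanishes on $\rho(U)$, then each $\pi_y(g)$ annihilates all blocks, so $\ph(g)=0$. Hence (2) implies (3).

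Assume (3). Let $f\in C_c(\G,\Sigma)$ and $0<t<\|f\|$. For some unit $x$, there is a finitely supported $\xi\in\ell^p(\Sigma x)$ with $\|f*\xi\|>t\|\xi\|$. Extend $\xi$ to $g\in C_c(\G,\Sigma)$. By (F2), the inequality
\[
\|(f*g)|_{\Sigma x}\|_p>t\,\|g|_{\Sigma x}\|_p
\]
holds for all $x$ in a nonempty open set $V$.

Let $D=\supp(g)\cup\supp(f*g)$, and consider the compact set $C=D^{-1}D\setminus X$. There is $y\in U$ with $\rho(y)\in V$ and $N_y\cap C=\emptyset$. This is immediate if the stabilizers are trivial. If $\G$ is effective, use (F4) to choose $\rho(y)$ in $V\setminus\dm(C\cap\Iso(\G))$.

By \eqref{eq:positive}, the blocks $T_{\widehat\gamma}u_y$ and $T_{\widehat\gamma'}u_y$ are proportional only if $\gamma'\in\gamma N_y$. So the blocks $T_{\widehat\gamma}u_y$, for $\gamma\in D\cap\G\rho(y)$, are pairwise disjoint. Therefore
\[
\|\pi_y(f)\pi_y(g)u_y\|=\|(f*g)|_{\Sigma\rho(y)}\|_p>t\,\|g|_{\Sigma\rho(y)}\|_p=t\,\|\pi_y(g)u_y\|.
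\]
Thus $\|\ph(f)\|>t$, and (1) follows.
\end{proof}

\begin{rem}
Let $X$ and $Y$ be compact. For a free actor with surjective anchor map, the projection $\Lambda\to\Omega$ is an open embedding that is bijective on units, and $\Lambda\to\Sigma$ is surjective and fiberwise bijective. Conversely, every such diagram defines a free actor with surjective anchor map. Hence the three conditions in \cite[Theorem~A]{GG} are equivalent for all $p\in[1,\infty)\setminus\{2\}$, with all effectiveness requirements deleted.
\end{rem}

\begin{cor}\label{cor:iso}
Let $p,q\in[1,\infty)\setminus\{2\}$, and let $\ph\colon F^p_\lambda(\G,\Sigma)\to F^q_\lambda(\Hh,\Omega)$ be an isometric isomorphism. Then there is an isomorphism of twists $\kappa\colon\Sigma\to\Omega$ such that $\ph(f)=f\circ\kappa^{-1}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:actor}, both $\ph$ and $\ph^{-1}$ are induced by actors. Their anchor maps $\rho$ and $\rho'$ are mutually inverse, as one sees on $C_c(X)$ and $C_c(Y)$. So $\kappa(\sigma)=\sigma\cdot\rho'(\dm(\sigma))$ defines a continuous $\T$-equivariant homomorphism. Define $\kappa'$ in the same way from $\ph^{-1}$.

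For $f\in C_c(S)$ and $\sigma$ over $S$, we have $f(\sigma)=\ph(f)(\kappa(\sigma))=f(\kappa'(\kappa(\sigma)))$. Hence $\kappa'\circ\kappa=\mathrm{id}$, and by symmetry $\kappa\circ\kappa'=\mathrm{id}$. The formula for $\ph_\beta$ now gives $\ph(f)=f\circ\kappa^{-1}$.
\end{proof}

We close this section with two examples concerning the hypotheses.

\begin{eg}\label{eg:expectation}
Let $s_1,s_2,t_1,t_2$ be the standard generators of $\Oo_2^p$. The elements
\[
s_1'=s_1t_1+s_2s_1t_2,\qquad s_2'=s_2s_2,\qquad t_1'=s_1t_1+s_2t_1t_2,\qquad t_2'=t_2t_2
\]
form a spatial representation of the Leavitt algebra. All such representations induce the same norm \cite{Phi}, so we obtain a unital isometric endomorphism of $\Oo_2^p$. It does not commute with the expectation $E$, since $E(s_1)=0$ and $E(s_1')=s_1t_1$.

Some hypothesis is needed in Theorem~\ref{thm:isometric}. The Fourier transform $F^p_\lambda(\Z/2)\to\C^2$ is injective and contractive, but it is not isometric for $p\neq2$.
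\end{eg}

\begin{eg}\label{eg:nonH}
Let $\Hh$ be the non-Hausdorff bundle of groups over $Y=\N\cup\{\infty\}$ with the free group $\mathbb F_2$ at $\infty$ and trivial fibers elsewhere. Let $p\in(1,\infty)$. Then $F^p_\lambda(\Hh)$ is the closure in $C(Y)\oplus F^p_\lambda(\mathbb F_2)$ of the set of pairs $(g,a)$ with $a$ finitely supported and $g(\infty)=\sum_ta(t)$. Since $\mathbb F_2$ is not amenable, the functional $a\mapsto\sum_ta(t)$ is unbounded, so the closure is the whole direct sum. This is also the algebra of the Hausdorff groupoid $Y\sqcup\mathbb F_2$. Thus Corollary~\ref{cor:iso} fails for non-Hausdorff groupoids.
\end{eg}

\section{Isomorphisms of arbitrary norm}

In this section, we prove Theorem~\ref{thmD}. Throughout, $p\in[1,\infty)\setminus\{2\}$, and $\G$ and $\Hh$ are second countable, minimal, effective and untwisted. We fix a Banach algebra isomorphism $\ph\colon F^p_\lambda(\G)\to F^p_\lambda(\Hh)$ and a number $M\geq1$ that bounds both $\|\ph\|$ and $\|\ph^{-1}\|$.

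We write $[x]$ for the orbit of a unit $x$, and call $x$ \emph{free} if its isotropy group is trivial. By (F4), the free units are comeager. If $C\subseteq\G$ is compact and $F\subseteq X$ is compact and nowhere dense, then $C\cdot F$ is compact and nowhere dense, since finitely many open bisections cover $C$.

\begin{nota}
For $y\in Y$, set $\pi_y=\lambda_y\circ\ph$, and let $P^y_x$ be the idempotents from Lemma~\ref{lma:atomic}. They sum to $1$, because $\ph$ is surjective. For $x\in X$ and open $O\subseteq X$, set
\[
\mu(x,y)=(P^y_x\delta_y)(y),\qquad\nu_y(O)=\sup\{\|\pi_y(c1_O)\delta_y\|\colon c\in\ell^\infty(X),\ \|c\|_\infty\leq1\}.
\]
The corresponding objects for $\ph^{-1}$ are denoted by $\pi'_x$, $Q^x_y$, $\mu'(x,y)=(Q^x_y\delta_x)(x)$ and $\nu'_x$.
\end{nota}

We have $\sum_x\mu(x,y)=1$. By Lemma~\ref{lma:atomic}, the supremum defining $\nu_y(O)$ may be taken over the unit ball of $C_c(O)$. That lemma and (F2) give the following properties.
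\begin{enumerate}[label=(N\arabic*)]
\item We have $\nu_y(O)\leq M\|\pi_y(1_O)\delta_y\|$. In particular, $\nu_y(O\setminus\{x\})\to0$ as $O$ shrinks to $x$.
\item If $y_n\to y$ and each compact subset of $O$ is eventually contained in $O_n$, then $\nu_y(O)\leq\liminf\nu_{y_n}(O_n)$.
\end{enumerate}

If $y$ is free, we identify $\ell^p(\Hh y')$ with $\ell^p([y])$ for all $y'\in[y]$. The representations $\pi_{y'}$ then coincide, and we write $\pi$, $P_x$ and $T_\gamma$. We do the same for free units of $\G$.

\begin{lma}\label{lma:free}
Let $y$ be free, and let $x\in X$ satisfy $P_x\neq0$.
\begin{enumerate}
\item We have $\{x'\colon P_{x'}\neq0\}=[x]$.
\item If the isotropy group at $x$ is abelian, then $P_x$ has rank one.
\item If $x$ is free, then there is an invertible operator $W\colon\ell^p([x])\to\ell^p([y])$ with $\|W\|,\|W^{-1}\|\leq M$ and $\pi(a)=W\lambda_x(a)W^{-1}$ for all $a$.
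\end{enumerate}
\end{lma}

\begin{proof}
The operators that Proposition~\ref{prop:arrows} associates to $\lambda_y$ include all matrix units of $\ell^p([y])$. So the range of $\pi$ is strongly dense in $\B(\ell^p([y]))$.

(1) The set in question is invariant, by Proposition~\ref{prop:arrows}(2). The nonzero idempotent $\pi(1_{[x]})$ commutes with all $T_\gamma$, and hence with the range of $\pi$. So it equals $1$.

(2) The operators $P_x\pi(a)P_x$ lie in the closed span of the $T_\gamma$ with $\gamma$ in the isotropy group, so they commute. By strong density, the algebra of all operators on the range of $P_x$ is commutative.

(3) Let $\gamma_1,\dots,\gamma_n\in\G x$ be distinct, and let $c\in\C^n$. Since $x$ is free, there are open bisections $S_j\ni\gamma_j$ with pairwise disjoint ranges. Choose $f_j\in C_c(S_j)$ with $f_j(\gamma_j)=1=\|f_j\|_\infty$, and set $\check f_j(\gamma)=f_j(\gamma^{-1})$.

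Disjointness gives $\|\sum c_jf_j\|\leq\|c\|_p$. Together with H\"older's inequality, it also gives $\|\sum c_j\check f_j\|\leq\|c\|_{p'}$, where $p'$ is the conjugate exponent. Multiply the first sum on the right, and the second on the left, by a net peaking at $x$. Applying $\pi$ and taking limits, we get
\[
\Big\|\sum c_jT_{\gamma_j}\Big\|\leq M\|c\|_p\quad\text{and}\quad\Big\|\sum c_jT_{\gamma_j^{-1}}\Big\|\leq M\|c\|_{p'}.
\]
By (2), we can write $P_x\xi=v^*(\xi)v$ with $\|v\|=1$. The formulas
\[
W\delta_{\rg(\gamma)}=T_\gamma v\quad\text{and}\quad(W'\xi)(\rg(\gamma))=v^*(T_{\gamma^{-1}}\xi),\qquad\gamma\in\G x,
\]
thus define operators of norm at most $M$. By Proposition~\ref{prop:arrows}, we have $W'W=1$, $WW'=\sum_{x'\in[x]}P_{x'}=1$, and $\pi(a)W=W\lambda_x(a)$.
\end{proof}

The next lemma provides a substitute for the anchor map.

\begin{lma}\label{lma:branch}
There are $\theta\in(0,1]$, nonempty open sets $U\subseteq Y$ and $V'\subseteq X$, and continuous maps $\rho\colon U\to X$ and $\rho'\colon V'\to Y$, such that
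\[
|\mu(\rho(y),y)|\geq\theta\ \text{ for }y\in U\quad\text{and}\quad|\mu'(x,\rho'(x))|\geq\theta\ \text{ for }x\in V'.
\]
\end{lma}

\begin{proof}
By symmetry, it suffices to construct $\rho$. Choose countably many open sets $V_n\subseteq X$ and functions $g_n\in C_c(V_n)$ with $0\leq g_n\leq1$, such that each neighborhood of each point $x$ contains some $V_n$ with $g_n(x)=1$. By (N2), the sets
\[
Z_{n,k}=\{(x,y)\in\supp(g_n)\times Y\colon|\ph(g_n)(y)|\geq3/k,\ \ \nu_y(V_n\setminus\{x\})\leq1/k\}
\]
are closed. For every $x\in V_n$, we have
\begin{equation}\label{eq:oneatom}
|\ph(g_n)(y)-g_n(x)\mu(x,y)|\leq\nu_y(V_n\setminus\{x\}).
\end{equation}
So if $(x,y)\in Z_{n,k}$, then $|\mu(x,y)|\geq2/k$, while $|\mu(x',y)|\leq1/k$ for all other $x'\in V_n$. Thus $y$ determines $x$. Since $\supp(g_n)$ is compact, $Z_{n,k}$ is the graph of a continuous map on a closed set $Y_{n,k}\subseteq Y$.

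Given $y\in Y$, choose $x$ and $k$ with $|\mu(x,y)|\geq4/k$. By (N1) and \eqref{eq:oneatom}, we have $(x,y)\in Z_{n,k}$ for some $n$. So the sets $Y_{n,k}$ cover $Y$. By Baire's theorem, one of them has nonempty interior $U$.
\end{proof}

We fix these data, and set $\ep=\theta/(4M^2)$. We next show that, on a smaller open set, $\rho$ sends nearby points of an orbit to nearby points.

\begin{lma}\label{lma:control}
Every nonempty open set $U_0\subseteq U$ contains a nonempty open set $U_1$, with compact closure in $U_0$, that has the following properties.
\begin{enumerate}
\item There is a compact set $C\subseteq\G$ such that $\nu_y(X\setminus C\cdot\rho(y))\leq\ep$ for all $y\in U_1$.
\item For each compact set $D\subseteq\Hh$, there is a compact set $C_D\subseteq\G$ such that the following holds. If $y\in U_1$ is free, $y'\in D\cdot y$ and $|\mu(x,y')|\geq\theta$, then $x\in C_D\cdot\rho(y)$.
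\end{enumerate}
\end{lma}

\begin{proof}
(1) Let $(C_n)$ be an increasing sequence of compact sets covering $\G$. By (N2), the sets $\{y\in U_0\colon\nu_y(X\setminus C_n\cdot\rho(y))\leq\ep\}$ are closed in $U_0$. By (N1) and Lemma~\ref{lma:free}(1), they cover the free units in $U_0$. So one of them has nonempty interior, inside which we choose $U_1$.

(2) Choose finitely many norm-one functions $h_j\in C_c(\Hh)$, each supported in an open bisection, such that at each point of $D$ some $h_j$ equals $1$. Choose $a_j\in C_c(\G)$ with $\|\ph(a_j)-h_j\|\leq\ep$, and set $C_D=\bigcup_j\supp(a_j)C$.

Let $y$ and $y'$ be as in the statement, and choose $j$ with $\lambda_y(h_j)\delta_y=\delta_{y'}$. By (1), the vector $\xi=\pi(1_{C\cdot\rho(y)})\delta_y$ satisfies $\|\xi-\delta_y\|\leq\ep$. Hence $\|\xi\|\leq2$ and $\|\delta_{y'}-\pi(a_j)\xi\|\leq3\ep$. If $x\notin C_D\cdot\rho(y)$, then $P_x\pi(a_j)\xi=0$. In that case,
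\[
|\mu(x,y')|\leq\|P_x\delta_{y'}\|\leq3M\ep<\theta.\qedhere
\]
\end{proof}

The following is the only place where the hypotheses (a)--(c) of Theorem~\ref{thmD} are used.

\begin{prop}\label{prop:freepair}
Assume that $p=1$, or that there is $m\geq0$ such that every isotropy group of $\G$ embeds into $\Z^m$ and some isotropy group of $\Hh$ contains $\Z^m$. Then there is a free unit $y\in U$ such that $\rho(y)$ is free.
\end{prop}

\begin{proof}
Suppose not. Cover $\G\setminus X$ by countably many compact sets, each contained in an open bisection disjoint from $X$. By (F4) and Baire's theorem, we find a nonempty open set $U_0\subseteq U$, a compact nowhere dense set $F\supseteq\rho(U_0)$, and an open bisection $S$ disjoint from $X$, such that $\alpha_S$ fixes $F$ pointwise. Let $U_1$ and $C$ be as in Lemma~\ref{lma:control}.

Assume first that $p=1$. Choose $h\in C_c(U_1)$ of norm one, and set $a=\ph^{-1}(h)$. Let $g$ lie in the unit ball of $C_c(X\setminus C\cdot F)$. By (F2) and Lemma~\ref{lma:control}(1), we have $\|\ph(g)*h\|\leq\ep$. Hence $\|g*a\|\leq M\ep$.

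It follows that $\|\lambda_x(a)\delta_x\|\leq M\ep$ whenever $[x]$ misses $C\cdot F$. Such $x$ are comeager, so $\|a\|\leq M\ep$ by (F2). Then $1=\|h\|\leq M^2\ep<1$, which is absurd.

Now assume the second hypothesis. Since $\G$ has nontrivial isotropy, we have $m\geq1$. By minimality, some $y_0\in U_1$ has an isotropy group containing $\Z^m$. Let $\Gamma$ be the isotropy group at $x_0=\rho(y_0)$. The element $s=Sx_0\in\Gamma$ has infinite order, so the finitely generated abelian group $\Gamma/\langle s\rangle$ has rank at most $m-1$. Let $D\subseteq\Hh$ be a compact neighborhood of the standard generators of $\Z^m$, and consider the finite set $\Phi=C_D\cap\Gamma$.

Fix $R\in\N$, and choose free units $y_n\to y_0$. For each $\eta\in\{0,\dots,R\}^m\subseteq\Z^m$, choose arrows in $\Hh y_n$ converging to $\eta$, and let $y_n^\eta$ be their ranges. For large $n$, these are $(R+1)^m$ distinct points of $U_1\cap[y_n]$, and $y_n^0=y_n$. Moreover, $y_n^{\eta'}\in D\cdot y_n^\eta$ whenever $\eta'-\eta$ is a standard generator.

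Apply Lemma~\ref{lma:control}(2) along a monotone lattice path from $0$ to $\eta$. We get an arrow $\gamma_{n,\eta}$ from $\rho(y_n)$ to $\rho(y_n^\eta)$ that is a product of at most $mR$ elements of $C_D$. The domains and ranges of these factors tend to $x_0$. After passing to a subsequence, $\gamma_{n,\eta}$ therefore converges to a product $\gamma_\eta$ of at most $mR$ elements of $\Phi$.

Suppose that $\gamma_\eta=\gamma_{\eta'}s^k$. Then $\gamma_{n,\eta}$ and $\gamma_{n,\eta'}(S\rho(y_n))^k$ have the same domain and the same limit. So they agree for large $n$, and hence $\rho(y_n^\eta)=\rho(y_n^{\eta'})$. The elements $\gamma_\eta$ lie in $O(R^{m-1})$ cosets of $\langle s\rangle$, with a constant independent of $R$. So for large $n$, the map $\rho$ takes only $O(R^{m-1})$ values on the points $y_n^\eta$.

On the other hand, let $y\in U$ be free and set $x=\rho(y)$. By Lemma~\ref{lma:free}(2), we have $P_x\xi=v^*(\xi)v$ with $\|v\|=1$ and $\|v^*\|\leq M$. Every $y'\in U\cap[y]$ with $\rho(y')=x$ satisfies
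\[
\theta\leq|\mu(x,y')|\leq M|v(y')|.
\]
So there are at most $(M/\theta)^p$ such points. We conclude that $(R+1)^m=O(R^{m-1})$, a contradiction.
\end{proof}

The following is the main result of this section.

\begin{thm}\label{thm:bounded}
Assume one of the conditions (a)--(c) in Theorem~\ref{thmD}. Then there are nonempty open sets $V_2\subseteq X$ and $U_2\subseteq Y$ such that $\G|_{V_2}\cong\Hh|_{U_2}$. In particular, $\G$ and $\Hh$ are Morita equivalent.
\end{thm}

\begin{proof}
After interchanging $\G$ and $\Hh$ if necessary, Proposition~\ref{prop:freepair} applies. Together with Lemma~\ref{lma:free}(3), it gives orbits $\mathcal X\subseteq X$ and $\mathcal Y\subseteq Y$ of free units, and an intertwiner $W\colon\ell^p(\mathcal X)\to\ell^p(\mathcal Y)$. Both orbits are dense.

We have $P_x=W1_{\{x\}}W^{-1}$ and $Q_y=W^{-1}1_{\{y\}}W$, and these vanish for $x\notin\mathcal X$ and $y\notin\mathcal Y$. In terms of matrix entries,
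\begin{equation}\label{eq:mu}
\mu(x,y)=W_{y,x}W^{-1}_{x,y}=\mu'(x,y)\qquad\text{for }x\in\mathcal X,\ y\in\mathcal Y.
\end{equation}
In particular, $\rho(U\cap\mathcal Y)\subseteq\mathcal X$ and $\rho'(V'\cap\mathcal X)\subseteq\mathcal Y$.

\emph{Step 1: $\rho$ is injective on an open set.}
Let $h\in C_c(Y)$, let $y\in U\cap\mathcal Y$, and set $x=\rho(y)$. By \eqref{eq:mu},
\[
\theta|h(y)|\leq\|Q_y\pi'_x(h)\delta_x\|\leq M\|\pi'_{\rho(y)}(h)\delta_{\rho(y)}\|.
\]
The outer terms are continuous in $y$, so the inequality between them holds on all of $U$. Letting $h$ peak at $y$, we obtain
\begin{equation}\label{eq:lower}
\|Q^{\rho(y)}_y\delta_{\rho(y)}\|\geq\theta/M\qquad\text{for all }y\in U.
\end{equation}
It follows that $\rho^{-1}(\mathcal X)=U\cap\mathcal Y$.

Set $\ep_1=\theta^2/(4M^4)$, and fix countable bases of $X$ and $Y$. By (N1), each $y\in U$ has a basic neighborhood $O$, and $\rho(y)$ has a basic neighborhood $V_0$, such that
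\begin{equation}\label{eq:single}
\nu_y(V_0\setminus\{\rho(y)\})\leq\ep_1\quad\text{and}\quad\nu'_{\rho(y)}(O\setminus\{y\})\leq\ep_1.
\end{equation}
For fixed $O$ and $V_0$, these conditions define a relatively closed subset of $O\cap\rho^{-1}(V_0)$, by (N2). By Baire's theorem, one of these subsets contains a nonempty open set $U_0$. Since $\ep_1<\theta/M$, comparing \eqref{eq:lower} with the second inequality in \eqref{eq:single} shows that $\rho$ is injective on $U_0$.

\emph{Step 2: $\rho$ restricts to a homeomorphism between open sets.}
Choose $U_1\subseteq U_0$ as in Lemma~\ref{lma:control}, and a nonempty open set $V''$ with compact closure in $V'$. By minimality of $\Hh$, there is a compact set $D\subseteq\Hh$ with $\rho'(V'')\subseteq D\cdot U_1$.

For $x\in V''\cap\mathcal X$, equation \eqref{eq:mu} gives $|\mu(x,\rho'(x))|\geq\theta$. So $x\in C_D\cdot\rho(\overline{U_1})$, by Lemma~\ref{lma:control}(2). By density, the compact set $C_D\cdot\rho(\overline{U_1})$ contains $V''$. Hence $\rho(\overline{U_1})$ has nonempty interior $V_2$.

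Set $U_2=U_0\cap\rho^{-1}(V_2)$. By injectivity, $U_2$ is contained in the compact set $\overline{U_1}$. So $\rho\colon U_2\to V_2$ is a homeomorphism, and it maps $U_2\cap\mathcal Y$ onto $V_2\cap\mathcal X$. For $y\in U_2\cap\mathcal Y$ and $x=\rho(y)$, we deduce from \eqref{eq:mu} and \eqref{eq:single} that
\begin{equation}\label{eq:columns}
\begin{gathered}
|W_{y,x}|\geq\theta/M,\qquad|W^{-1}_{x,y}|\geq\theta/M,\\
\|1_{V_2\setminus\{x\}}W^{-1}\delta_y\|\leq M\ep_1,\qquad\|1_{U_2\setminus\{y\}}W\delta_x\|\leq M\ep_1.
\end{gathered}
\end{equation}

\emph{Step 3: $\rho$ conjugates germs of bisections.}
Let $\gamma\in\G|_{V_2}$, and let $S\subseteq\G|_{V_2}$ be an open bisection containing $\gamma$. Choose $f\in C_c(S)$ of norm one with $f=1$ near $\gamma$.

Let $\eta\in\Hh|_{U_2}$ be an arrow from $y\in\mathcal Y$ to $y'$, and set $x=\rho(y)$. We have $\ph(f)(\eta)=(W\lambda_x(f)1_{V_2}W^{-1}\delta_y)(y')$. So \eqref{eq:columns} gives
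\[
\big|\ph(f)(\eta)-W_{y',\alpha_S(x)}\,f(Sx)\,W^{-1}_{x,y}\big|\leq M^2\ep_1,
\]
where the product is read as zero if $x\notin\dm(S)$. Using \eqref{eq:columns} again, together with $\theta^2/M^2=4M^2\ep_1$, we obtain:
\begin{enumerate}[label=(\roman*)]
\item if $x\in\dm(S)$, $\rho(y')=\alpha_S(x)$ and $f(Sx)=1$, then $|\ph(f)(\eta)|\geq3M^2\ep_1$;
\item if $x\notin\dm(S)$ or $\rho(y')\neq\alpha_S(x)$, then $|\ph(f)(\eta)|\leq2M^2\ep_1$.
\end{enumerate}

Choose $y_n\in U_2\cap\mathcal Y$ converging to $\rho^{-1}(\dm(\gamma))$. For large $n$, let $\eta_n$ be the arrow from $y_n$ to $\rho^{-1}(\alpha_S(\rho(y_n)))$. Since $\ph(f)$ vanishes at infinity, (i) shows that a subsequence of $(\eta_n)$ converges. Its limit $\eta$ lies in $\Hh|_{U_2}$, has domain $\rho^{-1}(\dm(\gamma))$, and satisfies $|\ph(f)(\eta)|\geq3M^2\ep_1$.

Let $S'\subseteq\Hh|_{U_2}$ be an open bisection around $\eta$ on which $|\ph(f)|>2M^2\ep_1$. By (ii), we have $\rho\circ\alpha_{S'}=\alpha_S\circ\rho$ on $\dm(S')\cap\mathcal Y$. By density, this identity holds on a neighborhood of $\dm(\eta)$.

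The estimates \eqref{eq:columns} are symmetric, so the same argument applies to $\ph^{-1}$ and $\rho^{-1}$. Hence $\rho$ conjugates the germs of the open bisections of $\Hh|_{U_2}$ onto those of $\G|_{V_2}$. An effective \'etale groupoid is the groupoid of germs of its open bisections \cite[Section~3]{Ren}, so $\Hh|_{U_2}\cong\G|_{V_2}$. By minimality, $U_2$ and $V_2$ meet every orbit, which gives the last assertion.
\end{proof}

\begin{eg}\label{eg:sharp}
The conclusion cannot be improved to $\G\cong\Hh$. Let $\mathcal K=\Z\ltimes\T$ be the groupoid of an irrational rotation. For a double cover $Z\to\T$, the pullback $Z\times_\T\mathcal K\times_\T Z$ is minimal and principal. Whether or not $Z$ is connected, $C(Z)$ is a free $C(\T)$-module of rank two. A choice of basis identifies the algebra of the pullback with $M_2(F^p_\lambda(\mathcal K))$, up to an equivalent norm. The two pullbacks thus have isomorphic algebras, although their unit spaces are not homeomorphic.

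Minimality cannot be omitted either. The algebra of the reflection groupoid $\Z/2\ltimes[-1,1]$ is isomorphic to $\{f\in C([0,1],M_2)\colon f(0)\text{ is diagonal}\}$. The latter is the algebra of a principal open subgroupoid of $[0,1]\times\{1,2\}^2$. These two effective groupoids are not Morita equivalent, since only one of them has nontrivial isotropy.
\end{eg}

\section{Stable isomorphism and tensor products of $L^p$-Cuntz algebras}

In this section, we give two applications of Theorem~\ref{thm:bounded}. The first says that, for ample groupoids and after stabilization, it makes no difference whether isomorphisms are required to be isometric. Let $\mathcal R$ be the full equivalence relation on $\N$.

\begin{cor}
Let $p$, $\G$ and $\Hh$ be as in Theorem~\ref{thmD}, and assume that both groupoids are ample. Then the following are equivalent:
\begin{enumerate}
\item $F^p_\lambda(\G\times\mathcal R)$ and $F^p_\lambda(\Hh\times\mathcal R)$ are isomorphic as Banach algebras.
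\item $F^p_\lambda(\G\times\mathcal R)$ and $F^p_\lambda(\Hh\times\mathcal R)$ are isometrically isomorphic.
\item $\G$ and $\Hh$ are Morita equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
The hypotheses of Theorem~\ref{thm:bounded} pass to products with $\mathcal R$, so (1) implies (3). Morita equivalent ample groupoids with $\sigma$-compact unit spaces satisfy $\G\times\mathcal R\cong\Hh\times\mathcal R$, by \cite[Theorem~3.2]{CRS}. So (3) implies (2), which trivially implies (1).
\end{proof}

\begin{cor}\label{cor:cuntz}
Let $p\in[1,\infty)\setminus\{2\}$, and let $k_1,\dots,k_m,l_1,\dots,l_n\geq2$. If
\[
\Oo^p_{k_1}\otimes_p\dots\otimes_p\Oo^p_{k_m}\cong\Oo^p_{l_1}\otimes_p\dots\otimes_p\Oo^p_{l_n}
\]
as Banach algebras, then $m=n$.
\end{cor}

\begin{proof}
Let $\G_k$ be the groupoid of the full one-sided shift on $k$ letters. The left-hand side is $F^p_\lambda(\G_{k_1}\times\dots\times\G_{k_m})$; see \cite[Section~7]{GL} and \cite[Section~7]{CGT}. This product groupoid is second countable, minimal and effective. Its isotropy groups are free abelian of rank at most $m$, and rank $m$ is attained at tuples of constant sequences. The same holds on the right-hand side with $n$ in place of $m$.

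So condition (c) of Theorem~\ref{thmD} is satisfied, and the two groupoids are Morita equivalent. They then have the same isotropy groups up to isomorphism, and hence $m=n$.
\end{proof}

\end{document}
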